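\documentclass[a4paper,12pt]{amsart}
\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
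\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\cP{\mathcal{P}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[Roots and symbolic powers in regular rings]{Roots and symbolic powers of ideals in regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A15, 13H05; Secondary 13A35, 13B22, 13C14.}

\begin{abstract}
We study the symbolic powers of arbitrary ideals in regular rings by extracting roots in big Cohen--Macaulay algebras. Let $I$ be a proper ideal of big height $h\gs 2$ in a regular local ring $(R,\fm)$ of any characteristic. We prove that there is an explicit $\gamma>0$ such that $I^{(hn)}\subseteq \fm^{\lceil\gamma n\rceil}I^n$ for every $n\gs 1$. In particular, $I^{(h)}\subseteq\fm I$. We also construct space curves in prime characteristic which show that the growth of our exponent is optimal up to a constant factor, so that $\gamma$ cannot be chosen independently of $I$. Finally, we extend the recent theorem of Bisui, H\`a, and Mahato on expected resurgence from radical ideals to all ideals.
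\end{abstract}

\maketitle

\section{Introduction}

A central problem in the theory of symbolic powers is to measure how far they are from ordinary powers (see \cite{Survey} for an overview). For square-free monomial ideals, Monta\~no and N\'u\~nez-Betancourt \cite{MNB} approached this problem by adjoining roots of the variables. The resulting flat extension imitates the Frobenius map in every characteristic, and it detects when the two families of powers agree. For a general ideal equality is rare, and one looks for containments instead.

Let $I$ be an ideal of a regular ring $R$, and let $I^{(n)}=\bigcap_{P\in\Ass(R/I)}(I^nR_P\cap R)$. Let $h$ be the \emph{big height} of $I$, that is, the largest height of an associated prime. Then $I^{(hn)}\subseteq I^n$ for every $n$ \cite{ELS,HH02,MS,Mur1}. More generally, if $s_1,\ldots,s_n\in\ZZ_{\gs0}$ have sum $s$, then
\begin{equation}\label{eqELS}
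I^{(s+nh)}\subseteq I^{(s_1+1)}\cdots I^{(s_n+1)}.
\end{equation}
When $(R,\fm)$ is local, one gains a factor of $\fm$ at the cost of one more symbolic power:
\begin{equation}\label{eqFine}
I^{(s+nh+1)}\subseteq \fm\, I^{(s_1+1)}\cdots I^{(s_n+1)}.
\end{equation}
This is due to Hochster and Huneke \cite{HH07}, Takagi and Yoshida \cite{TY}, and Johnson \cite{Joh} in equal characteristic, and to Murayama in general \cite[Theorems B and C]{Mur2}.

Two conjectures suggest that no such cost should be necessary when $h\gs2$. Eisenbud and Mazur \cite{EM} asked whether $P^{(2)}\subseteq\fm P$ for primes in characteristic zero, after showing that this fails in height three in prime characteristic. Harbourne and Huneke \cite{HaHu} conjectured that ideals of points in $\mathbb{P}^h$ satisfy $I^{(hn)}\subseteq\fm^{(h-1)n}I^n$, with a power of $\fm$ that grows linearly. The closest known results need additional hypotheses. Grifo, Huneke, and Mukundan \cite{GHM2} proved that $I^{(hn)}\subseteq\fm I^n$ if $R$ contains a field and $R/I$ is Gorenstein. Very recently, Bisui, H\`a, and Mahato \cite{BHM} obtained a uniform strengthening of the containment $I^{(hn)}\subseteq I^n$ for homogeneous radical ideals in characteristic zero, which settles the Harbourne--Huneke conjecture in that setting when $h=2$.

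In our main result we remove the extra symbolic power from \eqref{eqFine} and, at the same time, replace $\fm$ by a linearly growing power of $\fm$. We make no assumption on the characteristic or on the singularities of $R/I$, and $I$ need not be radical or homogeneous.

\begin{theoremx}[{see Theorem \ref{ThmMain}}]\label{MainA}
Let $(R,\fm)$ be a regular local ring of dimension $d$, and let $I$ be a proper ideal of big height $h\gs2$. There exists $\gamma>0$ such that
$$
I^{(s+nh)}\subseteq\fm^{\lceil\gamma n\rceil}\,I^{(s_1+1)}\cdots I^{(s_n+1)}
$$
for every $n\in\ZZ_{>0}$ and all $s_1,\ldots,s_n\in\ZZ_{\gs0}$ with sum $s$. In particular,
$$
I^{(h)}\subseteq\fm I\qquad\text{and}\qquad I^{(hn)}\subseteq\fm^{\lceil\gamma n\rceil}I^n\quad\text{for every }n\in\ZZ_{>0}.
$$
If $\height(I)\gs2$ and $\fm^c\subseteq(u_1,\ldots,u_d)$ for a system of parameters with $u_1,u_2\in I$, then the exponent of $\fm$ can be taken to be $\max\{1,\lfloor\frac{n}{2cd}\rfloor-d+1\}$.
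\end{theoremx}

The hypothesis $h\gs2$ is necessary, as principal ideals show. The containment $I^{(h)}\subseteq\fm I$ is a form of the Eisenbud--Mazur containment that is valid in every regular local ring. Its exponent cannot be lowered in general (see Example \ref{ExEM}).

In view of the Harbourne--Huneke conjecture, one may hope to choose $\gamma$ independently of $I$. Our second result shows that this is impossible, and that the rate $n/c$ in Theorem \ref{MainA} is the correct one.

\begin{theoremx}[{see Theorem \ref{ThmCurves}}]\label{MainB}
Let $k$ be a field of characteristic $p>0$, and let $R=k[x,y,z]_{(x,y,z)}$. For every $c\gs3$ prime to $p$ there is a radical ideal $I$ of big height two with the following properties.
\begin{enumerate}
\item $I^{(2n)}\subseteq\fm^jI^n$ for every $n$ and every $0\ls j\ls\lfloor\frac{n}{6c}\rfloor-2$.
\item For infinitely many $n$, we have $I^{(2n)}\not\subseteq\fm^jI^n$ whenever $j>\frac{4n}{c-2}+2$.
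\end{enumerate}
\end{theoremx}

Thus the local analogue of the Harbourne--Huneke containment is false already for space curves, although it always holds with some positive exponent.

Our last result concerns the \emph{resurgence} $\rho(I)=\sup\{m/n\mid I^{(m)}\not\subseteq I^n\}$ of Bocci and Harbourne \cite{BH}. Grifo's stable version of Harbourne's conjecture \cite{Grifo} follows from the strict inequality $\rho(I)<h$. Bisui, H\`a, and Mahato \cite{BHM} proved this inequality for all radical ideals in regular rings. We obtain the following extension, of which their theorem is the case where $I$ is radical and $r=1$.

\begin{theoremx}[{see Theorem \ref{ThmRes}}]\label{MainC}
Let $I$ be an ideal of big height $h\gs2$ in a regular ring, and let $r\in\ZZ_{>0}$. There exists $\varepsilon>0$ such that
$$
I^{(m)}\subseteq\big(I^{(r)}\big)^n\qquad\text{whenever}\qquad m\gs(h+r-1-\varepsilon)n.
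$$
In particular, $\rho(I)<h$.
\end{theoremx}

As in \cite{MNB}, we work with a flat extension that contains roots and exists in all characteristics. Here we need roots of arbitrary elements, so the extension is a big Cohen--Macaulay algebra $B$. The use of such roots to prove \eqref{eqELS} goes back to Hochster and Huneke \cite[p.~353]{HH02} and was developed by Murayama \cite{Mur2}. Lemma \ref{LemmaRoots} is a version of their argument. The additional step is Proposition \ref{PropKey}. Given $f\in I^{(M)}$, we take a root of $f$ whose exponent is slightly too small for that argument to apply. We make up the deficit in two ways, using small roots of two elements of $I$ that form a regular sequence. Comparing the two results shows that the coefficients of $f^{h/M}\in IB$ have order bounded away from zero. The use of minimal syzygies to control such coefficients has a precedent in the Gorenstein case \cite[Section 2]{GHM2}.

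We note what is not proved here. Our methods do not decide the Conforti--Cornu\'ejols conjecture, which is the main open problem discussed in \cite{MNB}. They also do not reach the exponent $(h-1)n$ conjectured for points in projective space. By Theorem \ref{MainB}, no argument that works in all regular local rings can reach it.

\section{Notation}

From now on $R$ is a regular Noetherian domain and $I$ is a nonzero proper ideal. We fix a finite set $\cP$ of primes that contain $I$, and we assume that $\Min(R/I)\subseteq\cP$.

\begin{definition}
For any ideal $\fb\subseteq R$ and any $n\in\ZZ_{>0}$, we set
$$
\fb^{(n)}=\bigcap_{P\in\cP}(\fb^nR_P\cap R).
$$
\end{definition}

The choice $\cP=\Ass(R/I)$ gives the symbolic powers of the introduction, for which $I^{(1)}=I$. The choice $\cP=\Min(R/I)$ gives those of \cite{MNB}. In all cases $\fb^n\subseteq\fb^{(n)}$ and $\fb^{(m)}\fb^{(n)}\subseteq\fb^{(m+n)}$.

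We fix an integer $h\gs2$ such that the analytic spread of $IR_P$ is at most $h$ for every $P\in\cP$. This holds if all the primes in $\cP$ have height at most $h$. We also fix a prime $Q\supseteq I$. We write $A=R_Q$, $\fm=QA$, and $d=\dim A$. The integral closure of an ideal $\fa$ is denoted by $\overline{\fa}$.

An algebra $B$ over a local ring $(S,\fn)$ is \emph{big Cohen--Macaulay} if $\fn B\neq B$ and every system of parameters of $S$ is a regular sequence on $B$. We need such algebras with the Brian\c{c}on--Skoda property.

\begin{thm}\label{ThmBCM}
Every complete local domain $S$ has a big Cohen--Macaulay algebra $B$ such that
\begin{equation}\label{eqBS}
\overline{\fa^{\,t+j-1}}\subseteq\fa^jB
\end{equation}
for every ideal $\fa\subseteq S$ generated by $t$ elements and every $j\in\ZZ_{>0}$.
\end{thm}

In prime characteristic one takes the absolute integral closure $S^+$ (\cite{HH92} and \cite[Theorem 7.1]{HH95}). In equal characteristic zero one takes the algebra of Aschenbrenner and Schoutens \cite[(7.7) and Theorem 7.14(3)]{AS}. In mixed characteristic one takes the $p$-adic completion of $S^+$. It is big Cohen--Macaulay by Bhatt's theorem (\cite{Bhatt} and \cite[Corollary 2.10]{BMP}), and it satisfies \eqref{eqBS} by a theorem of Rodr\'iguez-Villalobos and Schwede \cite{RS}.

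\begin{notation}\label{NotB}
We let $(S,\fn)$ be a module-finite extension domain of the completion $\widehat{A}$, and we let $B$ be an $S$-algebra as in Theorem \ref{ThmBCM}. We can choose $S$ to contain any finite list of roots of elements of $A$. Every system of parameters of $A$ is one of $S$, so $B$ is big Cohen--Macaulay over $A$. Since $A$ is regular, $B$ is faithfully flat over $A$ \cite[(6.7)]{HH92}. Hence $B$ is flat over $R$, and $\fa B\cap A=\fa$ for every ideal $\fa\subseteq A$.
\end{notation}

\begin{remark}\label{RemInfinite}
Let $X$ be a variable. Replace $R$, $I$, $Q$, and the members of $\cP$ by their extensions to $R[X]$. Primary decompositions extend to $R[X]$, so symbolic powers are replaced by their extensions. Analytic spreads do not change. The map $A\to R[X]_{QR[X]}$ is faithfully flat, it preserves dimension, and it extends $\fm$ to the maximal ideal. Therefore, to prove the containments of Section \ref{SecMain}, we may assume that $R_P$ has infinite residue field for every $P\in\cP$. We do so throughout that section.
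\end{remark}

\section{Roots and containments in regular local rings}\label{SecMain}

In this section we prove Theorem \ref{MainA}. We begin with a criterion for a root to belong to the extension of a symbolic power (compare with \cite[Section 3]{Mur2}).

\begin{lemma}\label{LemmaRoots}
Let $\fb\subseteq R$ be an ideal such that $\fb R_P$ has analytic spread at most $h$ for every $P\in\cP$ that contains $\fb$. Let $r,N\in\ZZ_{>0}$, and set $H=h+r-1$. If $z\in S$ satisfies $z^N\in\fb^{(NH)}$, then $z\in\fb^{(r)}B$.
\end{lemma}

\begin{proof}
Fix $P\in\cP$ and set $\fq_P=\fb^rR_P\cap R$. Since $B$ is flat over $R$, extension to $B$ commutes with finite intersections. It is therefore enough to show that $z\in\fq_PB$. This is clear if $\fb\not\subseteq P$.

Otherwise, there is an ideal $\fa\subseteq\fb$ with $h$ generators such that $\fa R_P$ is a reduction of $\fb R_P$ \cite[Proposition 8.3.7]{SH}. Then $z^N$ is integral over $\fa^{NH}R_P$, so $wz^N\in\overline{\fa^{NH}}$ for some $w\in R\setminus P$. It follows that $(wz)^N$ is integral over $(\fa^HS)^N$. By \eqref{eqBS},
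$$
wz\in\overline{\fa^HS}\subseteq\fa^rB\subseteq\fq_PB.
$$
The element $w$ is a nonzerodivisor on $R/\fq_P$, and by flatness also on $B/\fq_PB$. Thus $z\in\fq_PB$.
\end{proof}

\begin{notation}\label{NotRoots}
Suppose that $\height(IA)\gs2$. By prime avoidance, $A$ has a system of parameters $u_1,\ldots,u_d$ with $u_1,u_2\in I$. We choose $c\in\ZZ_{>0}$ with $\fm^c\subseteq(u_1,\ldots,u_d)A$, and we set $e=2cd$. Given $M\in\ZZ_{>0}$ and a nonzero $f\in I^{(M)}$, we choose $S$ to contain elements $\theta,t_1,\ldots,t_d$ such that
$$
\theta^{eM}=f\qquad\text{and}\qquad t_i^{e}=u_i\quad\text{for }1\ls i\ls d.
$$
We set $\fc=(\theta,t_1,\ldots,t_d)S$. Note that $t_1,\ldots,t_d$ is a system of parameters of $S$.
\end{notation}

\begin{lemma}\label{LemmaOrder}
In the setting of Notation \ref{NotRoots}, the following hold.
\begin{enumerate}
\item $\fm B\subseteq(t_1^2,\ldots,t_d^2)B$.
\item $\fc\subseteq\fn$, and $\fc^nB\subseteq\fm^{\lfloor n/e\rfloor-d+1}B$ for every $n\gs de$.
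\end{enumerate}
\end{lemma}

\begin{proof}
Set $\fa=(t_1^2,\ldots,t_d^2)S$, so that $u_i=(t_i^2)^{cd}\in\fa^{cd}$. If $x\in\fm$, then $x^c\in(\fa^d)^c$. Hence $x\in\overline{\fa^d}\subseteq\fa B$ by \eqref{eqBS}, which proves (1).

For (2), choose a minimal prime $P$ of $I$ with $P\subseteq Q$. Then $f\in P^MR_P\cap A\subseteq\fm^M$ by the Zariski--Nagata theorem \cite[(38.3)]{Nagata}. So each of the generators $\theta,t_1,\ldots,t_d$ of $\fc$ has its $eM$-th power in $\fm^M$. In particular, $\fc\subseteq\fn$. Set $j=\lfloor n/e\rfloor$, and let $y$ be a monomial of degree $n$ in these generators. Then
$$
y^{eM}\in\fm^{nM}\subseteq(\fm^j)^{eM},
$$
so $y\in\overline{\fm^jS}$. Since $\fm$ has $d$ generators and $j\gs d$, we obtain $y\in\fm^{j-d+1}B$ from \eqref{eqBS}.
\end{proof}

Lemma \ref{LemmaRoots} places the root $f^{(h+r-1)/M}$ in $I^{(r)}B$. The next proposition shows that its coefficients lie in $\fc B$. The ideal $\fc$ does not depend on $r$.

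\begin{prop}\label{PropKey}
In the setting of Notation \ref{NotRoots}, we have
$$
\theta^{e(h+r-1)}\in\fc\,I^{(r)}B\qquad\text{for every }r\in\ZZ_{>0}.
$$
\end{prop}

\begin{proof}
Set $H=h+r-1$ and $\psi=\theta^{eH-1}$. We have $(\theta\psi)^{eM}=f^{eH}\in I^{(eMH)}$. For $i=1,2$, we also have
$$
(t_i\psi)^{eM}=u_i^Mf^{eH-1}\in I^M\,I^{(M(eH-1))}\subseteq I^{(eMH)}.
$$
By Lemma \ref{LemmaRoots} with $N=eM$, the three elements $\theta\psi$, $t_1\psi$, and $t_2\psi$ belong to $I^{(r)}B$. Let $g_1,\ldots,g_\mu$ be a minimal generating set of $I^{(r)}A$, and write
$$
\theta\psi=\sum_l\beta_lg_l,\qquad t_1\psi=\sum_la_lg_l,\qquad t_2\psi=\sum_lb_lg_l,
$$
with $\beta_l,a_l,b_l\in B$. We show that $\beta_l\in\fc B$ for every $l$.

These expressions give two relations in $B$:
$$
\sum_l(t_2a_l-t_1b_l)g_l=0\qquad\text{and}\qquad\sum_l(t_1\beta_l-\theta a_l)g_l=0.
$$
By flatness, every relation on $g_1,\ldots,g_\mu$ over $B$ is a $B$-linear combination of relations over $A$. The latter have entries in $\fm$, because the generating set is minimal. Hence Lemma \ref{LemmaOrder}(1) gives
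\begin{align}
t_2a_l-t_1b_l&\in(t_1^2,\ldots,t_d^2)B,\label{eqOne}\\
t_1\beta_l-\theta a_l&\in(t_1^2,\ldots,t_d^2)B.\label{eqTwo}
\end{align}

By \eqref{eqOne}, there is $x\in B$ such that $t_2(a_l-t_2x)\in(t_1,t_3^2,\ldots,t_d^2)B$. The sequence $t_1,t_3^2,\ldots,t_d^2,t_2$ is a system of parameters of $S$, so it is regular on $B$. We may therefore cancel $t_2$, and we obtain
$$
a_l=t_1a+a'\qquad\text{with }a\in B\text{ and }a'\in(t_2,\ldots,t_d)B.
$$
Substituting this in \eqref{eqTwo} gives $t_1(\beta_l-\theta a)\in(t_1^2,t_2,\ldots,t_d)B$. Thus there is $y\in B$ such that
$$
t_1(\beta_l-\theta a-t_1y)\in(t_2,\ldots,t_d)B.
$$
The sequence $t_2,\ldots,t_d,t_1$ is also regular on $B$, so we may cancel $t_1$. We conclude that $\beta_l\in(\theta,t_1,\ldots,t_d)B=\fc B$.
\end{proof}

We now prove our main result. Theorem \ref{MainA} is the case in which $R$ is local, $Q$ is its maximal ideal, and $\cP=\Ass(R/I)$.

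\begin{thm}\label{ThmMain}
Let $n\in\ZZ_{>0}$, and let $s_1,\ldots,s_n\in\ZZ_{\gs0}$ have sum $s$. Set
$$
\nu(n)=\begin{cases}
(h-1)n&\text{if }\height(IA)=1,\\
\max\big\{1,\lfloor\frac{n}{2cd}\rfloor-d+1\big\}&\text{if }\height(IA)\gs2,
\end{cases}
$$
where $c$ is as in Notation \ref{NotRoots}. Then
$$
I^{(s+nh)}A\subseteq\fm^{\nu(n)}I^{(s_1+1)}\cdots I^{(s_n+1)}A.
$$
Moreover, $\nu(n)\gs\lceil\gamma n\rceil$ for every $n$, where $\gamma=1$ in the first case and $\gamma=\frac{1}{4cd^2}$ in the second.
\end{thm}

\begin{proof}
Set $M=s+nh$ and $K=I^{(s_1+1)}\cdots I^{(s_n+1)}A$.

We first assume that $\height(IA)\gs2$. Let $f\in I^{(M)}$ be nonzero, and adopt Notation \ref{NotRoots}. Since $M=\sum_i(h+s_i)$, Proposition \ref{PropKey} gives
\begin{equation}\label{eqProduct}
f=\prod_{i=1}^n\theta^{e(h+s_i)}\in\fc^nKB.
\end{equation}
If $n\gs de$, then Lemma \ref{LemmaOrder}(2) and faithful flatness yield
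$$
f\in\fm^{\lfloor n/e\rfloor-d+1}KB\cap A=\fm^{\lfloor n/e\rfloor-d+1}K.
$$

It remains to see that $f\in\fm K$ for every $n$. By \eqref{eqProduct}, we have $f\in KB\cap A=K$. Suppose that $f\notin\fm K$. Then there is an $A$-linear map $K\to A/\fm$ that sends $f$ to $1$. By flatness $KB\cong K\otimes_AB$, so this map extends to a $B$-linear map $KB\to B/\fm B$. On the other hand, $f\in\fn KB$ by \eqref{eqProduct}. Applying the extended map gives $1\in\fn B+\fm B=\fn B$, a contradiction.

We now assume that $\height(IA)=1$. Let $L$ be the intersection of the height one primary components of $I$. Since $R$ is locally factorial, $L$ is invertible, and $I=L\fb$ for an ideal $\fb\subseteq R$. The associated primes of $L^j$ are the height one minimal primes of $I$, and these belong to $\cP$. Hence $I^{(j)}\subseteq L^j$. Multiplying by $L^{-j}$, we see that
$$
I^{(j)}=L^j\,\fb^{(j)}\qquad\text{for every }j\in\ZZ_{>0}.
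$$
The ideals $IR_P$ and $\fb R_P$ differ by a principal factor, so $\fb$ satisfies the hypothesis of Lemma \ref{LemmaRoots}. Given $f\in\fb^{(M)}$, choose $S$ to contain an element $z$ with $z^M=f$. The lemma gives $z^{h+s_i}\in\fb^{(s_i+1)}B$ for each $i$. Taking the product and contracting to $A$, we get $f\in\fb^{(s_1+1)}\cdots\fb^{(s_n+1)}A$. Therefore,
$$
I^{(M)}A=L^M\fb^{(M)}A\subseteq L^{M-s-n}K\subseteq\fm^{(h-1)n}K.
$$

The last assertion is clear in the first case. In the second, $\gamma=\frac{1}{2de}$. If $n\ls2de$, then $\lceil\gamma n\rceil=1$. If $n>2de$, then $\nu(n)>\frac{n}{e}-d>\frac{n}{2e}\gs\gamma n$.
\end{proof}

The case $n=1$ can be iterated, and it gives containments whose exponents depend only on $h$.

\begin{cor}\label{CorEM}
Let $I$ be a proper ideal of big height $h\gs2$ in a regular local ring $(R,\fm)$. Then, for all $r,j\in\ZZ_{>0}$,
$$
I^{(r+j(h-1))}\subseteq\fm^jI^{(r)}.
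$$
\end{cor}

\begin{proof}
Theorem \ref{ThmMain} with $n=1$ and $s=r-1$ gives $I^{(r+h-1)}\subseteq\fm I^{(r)}$ for every $r$. The result follows by induction on $j$.
\end{proof}

For homogeneous ideals, the exponent can be read from the degrees of the generators, in any characteristic.

\begin{cor}
Let $k$ be an infinite field and $R=k[x_1,\ldots,x_d]$, with homogeneous maximal ideal $\fm$. Let $I$ be a proper homogeneous ideal of big height $h\gs2$, generated in degrees at most $D$. Then, for every $n\in\ZZ_{>0}$,
$$
I^{(hn)}\subseteq\fm^jI^n,\qquad\text{where }\ j=\max\Big\{1,\Big\lfloor\frac{n}{2d(2D-1)}\Big\rfloor-d+1\Big\}.
$$
\end{cor}

\begin{proof}
Both sides are homogeneous, so we may localize at $\fm$. If $\height(I)=1$, then Theorem \ref{ThmMain} gives the exponent $(h-1)n\gs j$. Otherwise, two general forms of degree $D$ in $I$ and $d-2$ general linear forms make up a system of parameters. The quotient by these forms has socle degree $2D-2$, so we may take $c=2D-1$.
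\end{proof}

\section{Sharpness of the exponents}

In this section we prove Theorem \ref{MainB}. The examples are curves on which $z$ agrees with a rational function of $x$ and $y$ that is not regular. A high Frobenius power of this function agrees with a polynomial to high order along the curve, and this produces symbolic powers of small order.

\begin{thm}\label{ThmCurves}
Let $k$ be a field of characteristic $p>0$, and let $R=k[x,y,z]_{(x,y,z)}$ with maximal ideal $\fm$. Let $c\gs3$ be prime to $p$, and set
$$
I=\big(xz-y^{c-1},\ yz-x^{c-1},\ z^2-(xy)^{c-2}\big).
$$
Then $I$ is a radical ideal of big height two, and the following hold.
\begin{enumerate}
\item $I^{(2n)}\subseteq\fm^jI^n$ for every $n\in\ZZ_{>0}$ and every $0\ls j\ls\lfloor\frac{n}{6c}\rfloor-2$.
\item Let $q=ac+1$ be a power of $p$ with $a\in\ZZ_{>0}$, and set $n=(c-2)a$. If $I^{(2n)}\subseteq\fm^jI^n$, then $j\ls\frac{4n}{c-2}+2$.
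\end{enumerate}
\end{thm}

\begin{proof}
The ideal $I$ is generated by the $2\times2$ minors of
$$
\begin{pmatrix}z&x^{c-2}&y\\ y^{c-2}&z&x\end{pmatrix},
$$
and $I+(x)$ is $\fm$-primary. By the Hilbert--Burch theorem, $R/I$ is Cohen--Macaulay of dimension one, and $x$ is a nonzerodivisor on it. Set $u=x^c-y^c$. A direct substitution shows that
\begin{equation}\label{eqLocal}
IR_x=\big(z-y^{c-1}/x,\ u\big)R_x.
\end{equation}
Since $p$ does not divide $c$, the form $u$ is square-free. Hence $I$ is radical of big height two.

The elements $yz-x^{c-1}$ and $z^2-(xy)^{c-2}$ of $I$, together with $y$, generate the ideal $(x^{c-1},y,z^2)$. This ideal contains $\fm^c$, so (1) follows from Theorem \ref{ThmMain} with $d=3$.

For (2), set $b=(c-1)a$. Then $(c-1)q=cb+c-1$, and so
$$
\Big(\frac{y^{c-1}}{x}\Big)^q=\frac{y^{c-1}(x^c-u)^b}{x^q}=y^{c-1}\sum_{i=0}^{b}\binom{b}{i}(-u)^i\,x^{c(b-i)-q}.
$$
Let $g$ be the part of the right-hand side given by the terms with $i<n$. For these terms $b-i\gs a+1$, so $c(b-i)\gs q$. Thus $g\in k[x,y]$. The remaining terms are multiples of $u^n$ in $R_x$. Now set $f=z^q-g$. Since $q\gs n$, Equation \eqref{eqLocal} gives
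$$
f=\Big(z-\frac{y^{c-1}}{x}\Big)^q+\bigg(\Big(\frac{y^{c-1}}{x}\Big)^q-g\bigg)\in I^nR_x.
$$
No associated prime of $I$ contains $x$, so $f\in I^{(n)}$ and $f^2\in I^{(2n)}$.

The polynomial $g$ does not involve $z$, so $f^2\notin\fm^{2q+1}$. On the other hand, $I\subseteq\fm^2$, and therefore $\fm^jI^n\subseteq\fm^{j+2n}$. Hence $I^{(2n)}\subseteq\fm^jI^n$ forces
$$
j\ls2q-2n=4a+2=\frac{4n}{c-2}+2.\qedhere
$$
\end{proof}

Infinitely many powers of $p$ are congruent to $1$ modulo $c$, so Theorem \ref{MainB} follows. For these curves, every constant $\gamma$ that works in Theorem \ref{MainA} satisfies $\gamma\ls\frac{4}{c-2}$. In particular, if $c\gs7$, then $I^{(2n)}\not\subseteq\fm^nI^n$ for infinitely many $n$. This does not contradict the Harbourne--Huneke conjecture: the ideal $I$ is homogeneous for the weights $(1,1,c-2)$, but not for the standard grading.

The following example of Eisenbud and Mazur \cite{EM} shows that $h$ cannot be replaced by $h-1$ in the containment $I^{(h)}\subseteq\fm I$ when $h=3$. For $h=2$ this is obvious.

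\begin{example}\label{ExEM}
Let $k$ be a field of characteristic two. Let $P\subseteq k[[x_1,x_2,x_3,x_4]]$ be the height three prime that defines the curve $(t^4,t^6,t^7,t^9)$, and let $f=x_1^3x_2+x_2^3+x_1x_3^2+x_4^2$. We have
$$
x_1^2f=(x_1^3+x_2^2)(x_1^2x_2+x_3^2)+(x_1x_4+x_2x_3)^2\in P^2,
$$
so $f\in P^{(2)}$. Since $P\subseteq\fm^2$ and $f\notin\fm^3$, it follows that $P^{(2)}\not\subseteq\fm P$. By Corollary \ref{CorEM}, however, $P^{(3)}\subseteq\fm P$.
\end{example}

Both constructions depend on the Frobenius map, and we leave the following open.

\begin{problem}
Let $(R,\fm)$ be a regular local ring that contains $\mathbb{Q}$. Can the constant $\gamma$ in Theorem \ref{MainA} be chosen to depend only on $\dim R$? Can one take $\gamma=1$?
\end{problem}

\section{Applications to resurgence}

In this section we deduce Theorem \ref{MainC}. The idea that extra powers of the maximal ideal lower the resurgence is due to Grifo, Huneke, and Mukundan \cite{GHM1,GHM2}. We combine it with the use of Rees valuations, as in the work of DiPasquale, Francisco, Mermin, and Schweig \cite{DFMS}.

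\begin{thm}\label{ThmRes}
For every $r\in\ZZ_{>0}$ there exists $\varepsilon>0$ such that $I^{(m)}\subseteq(I^{(r)})^n$ for all $m,n\in\ZZ_{>0}$ with $m\gs(h+r-1-\varepsilon)n$.
\end{thm}

\begin{proof}
Set $J=I^{(r)}$ and $H=h+r-1$. We apply Theorem \ref{ThmMain} with all the $s_i$ equal to $r-1$. For every prime $Q\supseteq I$, it gives a constant $\gamma_Q>0$ such that
\begin{equation}\label{eqAtQ}
I^{(Hj)}R_Q\subseteq Q^{\lceil\gamma_Qj\rceil}J^jR_Q\qquad\text{for every }j\in\ZZ_{>0}.
\end{equation}
Since $JR_Q=R_Q$ when $Q\not\supseteq I$, we have in particular $I^{(Hj)}\subseteq J^j$.

Let $v$ range over the finitely many Rees valuations of $J$, normalized to have integer values. An element $f$ lies in $\overline{J^t}$ if and only if $v(f)\gs t\,v(J)$ for all these $v$ \cite[Chapter 10]{SH}. The center $Q(v)$ of $v$ contains $J$, and hence contains $I$. Choose $\eta>0$ such that $\eta\,v(J)\ls\gamma_{Q(v)}$ for every $v$. By \eqref{eqAtQ}, every $f\in I^{(Hj)}$ satisfies $v(f)\gs(1+\eta)j\,v(J)$. Let $\mu$ be the size of a generating set of $J$. The Brian\c{c}on--Skoda theorem \cite{LS} now gives
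\begin{equation}\label{eqGain}
I^{(Hj)}\subseteq\overline{J^{n+\mu-1}}\subseteq J^n\qquad\text{whenever }(1+\eta)j\gs n+\mu-1.
\end{equation}

Choose an integer $n_0\gs2(\mu+\eta)/\eta$, and set
$$
\varepsilon=\min\Big\{\frac{H\eta}{2(1+\eta)},\ \frac{1}{n_0}\Big\}.
$$
Suppose that $m\gs(H-\varepsilon)n$. If $n<n_0$, then $m>Hn-1$, and so $I^{(m)}\subseteq I^{(Hn)}\subseteq J^n$. If $n\gs n_0$, then $j=\lfloor m/H\rfloor$ satisfies
$$
(1+\eta)j>\Big(1+\frac{\eta}{2}\Big)n-(1+\eta)\gs n+\mu-1.
$$
Hence $I^{(m)}\subseteq I^{(Hj)}\subseteq J^n$ by \eqref{eqGain}.
\end{proof}

A regular ring is a finite product of regular domains, and the containments in Theorem \ref{MainC} can be checked on each factor. They are trivial on a factor where $I$ is zero or the unit ideal. Thus Theorem \ref{MainC} follows by taking $\cP=\Ass(R/I)$. As a consequence, the stable version of Harbourne's conjecture holds without assuming that the ideal is radical.

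\begin{cor}
Let $I$ be an ideal of big height $h\gs2$ in a regular ring, and let $r,C\in\ZZ_{>0}$. Then
$$
I^{((h+r-1)n-C)}\subseteq\big(I^{(r)}\big)^n\qquad\text{for every }n\gg0.
$$
In particular, $I^{(hn-h+1)}\subseteq I^n$ for every $n\gg0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{MainC} with $n$ large enough that $\varepsilon n\gs C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Aschenbrenner and H.~Schoutens, \emph{Lefschetz extensions, tight closure and big Cohen--Macaulay algebras}, Israel J. Math. 161 (2007), 221--310.

\bibitem{Bhatt}
B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BMP}
B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. 138 (2023), 69--227.

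\bibitem{BHM}
S.~Bisui, T.~H. H\`a, and D.~Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem{BH}
C.~Bocci and B.~Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. 19 (2010), 399--417.

\bibitem{Survey}
H.~Dao, A.~De~Stefani, E.~Grifo, C.~Huneke, and L.~N\'u\~nez-Betancourt, \emph{Symbolic powers of ideals}, in: Singularities and foliations. Geometry, topology and applications, Springer, 2018, 387--432.

\bibitem{DFMS}
M.~DiPasquale, C.~A. Francisco, J.~Mermin, and J.~Schweig, \emph{Asymptotic resurgence via integral closures}, Trans. Amer. Math. Soc. 372 (2019), 6655--6676.

\bibitem{ELS}
L.~Ein, R.~Lazarsfeld, and K.~E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem{EM}
D.~Eisenbud and B.~Mazur, \emph{Evolutions, symbolic squares, and Fitting ideals}, J. Reine Angew. Math. 488 (1997), 189--201.

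\bibitem{Grifo}
E.~Grifo, \emph{A stable version of Harbourne's Conjecture and the containment problem for space monomial curves}, J. Pure Appl. Algebra 224 (2020), 106435.

\bibitem{GHM1}
E.~Grifo, C.~Huneke, and V.~Mukundan, \emph{Expected resurgences and symbolic powers of ideals}, J. Lond. Math. Soc. (2) 102 (2020), 453--469.

\bibitem{GHM2}
E.~Grifo, C.~Huneke, and V.~Mukundan, \emph{Expected resurgence of ideals defining Gorenstein rings}, arXiv:2007.12051.

\bibitem{HaHu}
B.~Harbourne and C.~Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. 28A (2013), 247--266.

\bibitem{HH92}
M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) 135 (1992), 53--89.

\bibitem{HH95}
M.~Hochster and C.~Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. 113 (1995), 45--117.

\bibitem{HH02}
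M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. 147 (2002), 349--369.

\bibitem{HH07}
M.~Hochster and C.~Huneke, \emph{Fine behavior of symbolic powers of ideals}, Illinois J. Math. 51 (2007), 171--183.

\bibitem{Joh}
M.~R. Johnson, \emph{Containing symbolic powers in regular rings}, Comm. Algebra 42 (2014), 3552--3557.

\bibitem{LS}
J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981), 199--222.

\bibitem{MS}
L.~Ma and K.~Schwede, \emph{Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers}, Invent. Math. 214 (2018), 913--955.

\bibitem{MNB}
J.~Monta\~no and L.~N\'u\~nez-Betancourt, \emph{Splittings and symbolic powers of square-free monomial ideals}, Int. Math. Res. Not. IMRN (2021), no.~3, 2304--2320.

\bibitem{Mur1}
T.~Murayama, \emph{Uniform bounds on symbolic powers in regular rings}, arXiv:2111.06049.

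\bibitem{Mur2}
T.~Murayama, \emph{Closure-theoretic proofs of uniform bounds on symbolic powers in regular rings}, arXiv:2205.01153.

\bibitem{Nagata}
M.~Nagata, \emph{Local rings}, Interscience, New York, 1962.

\bibitem{RS}
S.~Rodr\'iguez-Villalobos and K.~Schwede, \emph{The Brian\c{c}on--Skoda theorem via weak functoriality of big Cohen--Macaulay algebras}, arXiv:2406.02433.

\bibitem{SH}
I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{TY}
S.~Takagi and K.~Yoshida, \emph{Generalized test ideals and symbolic powers}, Michigan Math. J. 57 (2008), 711--724.

\end{thebibliography}

\end{document}
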